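\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cM}{\EuScript{M}}
\newcommand{\cO}{\EuScript{O}}
\newcommand{\Lex}{\Lambda_{\rm ex}}
\newcommand{\Lco}{\Lambda_{\rm core}}
\DeclareMathOperator{\interior}{int}

\title[Ergodic measures of skew products with an exposed piece]{The space of ergodic measures of skew products with an exposed piece: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D\'iaz, Gelfert, Marcarini, and Rams described the ergodic measures of a class of step skew products with interval fibers, whose phase space splits into an exposed piece and a core. We give a short, self-contained proof of their structure theorem, with one hypothesis weakened. A coboundary identity shows that the two parts of the space of measures can only meet at zero Lyapunov exponent. The same identity and the intermediate value theorem then show that they do meet at every exposed measure with zero exponent. Arcs of hyperbolic measures in the core are given by an explicit formula, without shadowing, homoclinic relations, or the theory of the Poulsen simplex.
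\end{abstract}

\maketitle

%----------------------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------------------

For a transitive subshift of finite type, periodic measures are dense among the invariant ones and the ergodic measures form an arcwise connected set \cite{Par:61,Sig:74,Sig:77}. It is natural to ask how much of this survives without uniform hyperbolicity. Gorodetski and Pesin \cite{GorPes:17} proved that the hyperbolic ergodic measures of a given index on an isolated homoclinic class form a path connected set, provided that all saddles of that index are homoclinically related.

D\'iaz, Gelfert, Marcarini, and Rams \cite{DGMR} studied transitive sets where this last condition fails. Their examples are skew products on $\{0,1\}^\bZ\times[0,1]$. The endpoints of the fibers form an invariant \emph{exposed piece}, whose complement is the \emph{core}. Their structure theorem \cite[Theorem 2.5]{DGMR} says that an exposed measure is a limit of core measures exactly when its fiber Lyapunov exponent vanishes. Under further hypotheses, the contracting ergodic measures in the core form a nonempty arcwise connected set, and so do the expanding ones. The goal of this paper is a simpler proof of all parts of that theorem. The results of \cite{DGMR} on measures of maximal entropy are not considered here.

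The original proof has three substantial parts. Let us explain what replaces each of them.

The gluing of the two parts is obtained in \cite[Section 4]{DGMR} from two separate distortion analyses near the boundary, one for each implication. We observe instead that the logarithm of the fiber derivative agrees on the exposed piece with a continuous function which is a coboundary on the core. This gives one implication immediately, and it also removes the estimates from the other one. Indeed, we close up orbits without controlling how long this takes, and the zero exponent of the limit measure determines the proportion of time afterwards.

Arcwise connectedness is obtained in \cite[Section 5]{DGMR} from a strengthened form of a periodic approximation result of Crovisier \cite{Cro:11}, from horseshoes containing homoclinically related orbits, and from the Poulsen simplex \cite{LinOlsSte:78}. We choose a single bi-infinite list of words which contract one interval, and interpolate between consecutive words by Bernoulli measures.

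Finally, both proofs need the fiber dynamics to be minimal. In \cite[Appendix A]{DGMR} this comes from a construction of successive returns to fundamental domains. Here each time direction is settled by showing that a gap in an orbit would produce longer gaps.

Several of the ideas have earlier sources. Logarithmic coordinates at an invariant boundary are a familiar tool \cite{BonMil:08,GhaHom:17}, and the truncation argument for coboundaries is folklore. Our closing words in Section~\ref{s.boundary} are modeled on those of \cite{DGMR}. Joining two measures through a chain of periodic ones is Sigmund's scheme \cite{Sig:77}, also followed in \cite{GorPes:17,DiaGelSan}. Closing a contracting orbit segment by minimality appears in \cite{GIKN}. Words contracting a common interval, together with suspensions of Bernoulli measures over them, are used in \cite{DiaGelRam:VP,DiaGelRam:LB} to construct nonhyperbolic measures. Growing intervals until they cover is the usual blender argument \cite{BonDia:96}, see also \cite{Shi}, and inequality \eqref{eq:concave} below is a pointwise form of the comparison of fundamental domains in \cite[Appendix A]{DGMR}. The only results that we quote in the proofs are the theorems of Birkhoff and Poincar\'e, the ergodicity of Bernoulli measures, and the fact that a path connected Hausdorff space is arcwise connected.

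Section~\ref{s.setting} contains the hypotheses and the statements. Section~\ref{s.exposed} treats the exposed piece, Section~\ref{s.boundary} the gluing, and Section~\ref{s.core} the core. Minimality is proved in Appendix~\ref{a.ifs}.

%----------------------------------------------------------------------
\section{Setting and statement of results}\label{s.setting}
%----------------------------------------------------------------------

Let $\sigma$ be the shift on $\Sigma_2=\{0,1\}^\bZ$. Two $C^1$ diffeomorphisms $f_0,f_1$ of $[0,1]$ define the skew product
\begin{equation}\label{eq:defF}
F\colon\Sigma_2\times[0,1]\to\Sigma_2\times[0,1],\quad F(\xi,x)\eqdef(\sigma(\xi),f_{\xi_0}(x)),
\end{equation}
and the invariant sets $\Lex\eqdef\Sigma_2\times\{0,1\}$ and $\Lco\eqdef\Sigma_2\times(0,1)$. The basic hypotheses of \cite{DGMR} are the following.
\begin{enumerate}
\item[(H1)] The fixed points of $f_0$ are precisely $0$ and $1$, with multipliers $\beta\eqdef f_0'(0)>1$ and $\lambda\eqdef f_0'(1)\in(0,1)$.
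\item[(H2)] The map $f_1$ is decreasing, so that it exchanges $0$ and $1$.
\end{enumerate}
By (H1), we have $f_0(x)>x$ on $(0,1)$, and the $f_0$-orbit of every $x\in(0,1)$ goes from $0$ to $1$. The study of the core uses three more hypotheses.
\begin{enumerate}
\item[(H2')] $f_1(x)=1-x$.
\item[(H3)] The function $f_0'$ decreases, and the point $c$ at which it takes the value $1$ satisfies $f_1(f_0^2(c))>f_0^2(c)$.
\item[(H4)] $\lambda^2(1-\lambda)>\beta(\beta-1)$.
\end{enumerate}
As $\lambda^2<1<\beta$, hypothesis (H4) implies the following one, which is all that we will need.
\begin{enumerate}
\item[(H4')] $1-\lambda>\beta-1$.
\end{enumerate}

For a word $w=w_0\ldots w_{n-1}$ in the symbols $0,1$, write $|w|=n$ and $f_{[w]}\eqdef f_{w_{n-1}}\circ\dots\circ f_{w_0}$, and let $[w]$ be the cylinder $\{\xi\colon\xi_0\ldots\xi_{n-1}=w\}$. We abbreviate $f_\xi^n\eqdef f_{[\xi_0\ldots\xi_{n-1}]}$. The iterated function system (IFS) $\{f_0,f_1\}$ is \emph{minimal on $(0,1)$} if, for every $x\in(0,1)$, the points $f_{[w]}(x)$ are dense in $(0,1)$.

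For an invariant set $\Gamma$, let $\cM(\Gamma)$ be the set of $F$-invariant Borel probability measures giving full measure to $\Gamma$, with the weak$\ast$ topology, and let $\cM_{\rm erg}(\Gamma)$ be the subset of ergodic ones. The \emph{Lyapunov exponent} of an invariant measure $\mu$ is
\[
\chi(\mu)\eqdef\int\varphi\,d\mu,\quad\text{where}\quad\varphi(\xi,x)\eqdef\log|f_{\xi_0}'(x)|.
\]
It is continuous and affine in $\mu$. We call $\mu$, ergodic or not, \emph{hyperbolic} if $\chi(\mu)\ne0$ and \emph{nonhyperbolic} otherwise. For $\star\in\{<0,0,>0\}$, the set $\cM_{{\rm erg},\star}(\Gamma)$ consists of the ergodic measures whose exponent has the indicated sign.

\begin{proposition}\label{pro:minimal}
Assume (H1), (H2'), (H3), and (H4'). Then $\{f_0,f_1\}$ and $\{f_0^{-1},f_1^{-1}\}$ are both minimal on $(0,1)$. Moreover, $\Lco$ contains a periodic orbit with negative exponent and one with positive exponent.
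\end{proposition}

With (H4) in place of (H4'), the next statement is \cite[Theorem 2.5]{DGMR}.

\begin{theorem}\label{the:main}
Assume (H1) and (H2). Then the following holds.
\begin{enumerate}
\item The periodic measures in $\Lex$ are dense in $\cM(\Lex)$, and hence in the closed convex hull of $\cM_{\rm erg}(\Lex)$.
\item A hyperbolic measure in $\cM(\Lex)$ lies at positive distance from $\cM(\Lco)$.
\item A nonhyperbolic measure in $\cM(\Lex)$ is a limit of periodic measures in $\cM_{\rm erg}(\Lco)$.
\item The three sets $\cM_{{\rm erg},\star}(\Lex)$, $\star\in\{<0,0,>0\}$, are nonempty.
\end{enumerate}
If also (H2'), (H3), and (H4') hold, then each of the sets $\cM_{{\rm erg},<0}(\Lco)$ and $\cM_{{\rm erg},>0}(\Lco)$ is
\begin{enumerate}
\item[(5)] nonempty, and
\item[(6)] arcwise connected.
\end{enumerate}
\end{theorem}

We will use twice the following remark on the empirical measures
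\[
E_n(X)\eqdef\frac1n\sum_{j=0}^{n-1}\delta_{F^j(X)}.
\]

\begin{remark}[Following an orbit]\label{rem:follow}
Suppose that $X=(\xi,x)$ satisfies $E_n(X)\to\mu$, and that $J\ni x$ is an interval with $|f_\xi^n(J)|\to0$. Then $E_n(Y)\to\mu$ uniformly in $Y\in[\xi_0\ldots\xi_{n-1}]\times J$. Indeed, for every $\varepsilon>0$ there is $L$, independent of $n$ and $Y$, such that $F^j(Y)$ and $F^j(X)$ are $\varepsilon$-close for $L\le j\le n-L$.
\end{remark}

%----------------------------------------------------------------------
\section{The exposed measures}\label{s.exposed}
%----------------------------------------------------------------------

In this section and the next we assume (H1) and (H2). We write $Q\eqdef(0^\bZ,0)$ and $P\eqdef(0^\bZ,1)$, so that $\chi(\delta_Q)=\log\beta>0$ and $\chi(\delta_P)=\log\lambda<0$.

\begin{lemma}\label{lem:shift}
The restriction $F|_{\Lex}$ is topologically conjugate to the full shift on two symbols.
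\end{lemma}

\begin{proof}
Send $(\xi,x)\in\Lex$ to the sequence $(x_n)_{n\in\bZ}\in\{0,1\}^\bZ$ of fiber coordinates of its orbit. The inverse map is given by $x=x_0$ and $\xi_n=|x_{n+1}-x_n|$.
\end{proof}

\begin{proof}[Proof of items (1) and (4) of Theorem~\ref{the:main}]
Item (1) is now a classical property of the full shift \cite{Par:61}, whose proof we recall. Given a $\sigma$-invariant measure $\mu$ and $n\ge1$, choose a rational probability vector $(p_w)_{|w|=n}$ with $\sum_w|p_w-\mu([w])|\le1/n$. Concatenate a finite list of words of length $n$ in which each $w$ has proportion $p_w$, and repeat it periodically. Let $v$ be a word of length $k\le n$. By the invariance of $\mu$, the occurrences of $v$ inside the listed words have frequency within $1/n$ of $\frac{n-k+1}{n}\mu([v])$. The other occurrences have frequency at most $(k-1)/n$. So the periodic measures obtained in this way converge to $\mu$ as $n\to\infty$.

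For item (4), let $B_t$ be the $(1-t,t)$-Bernoulli measure on $\Sigma_2$, $t\in[0,1]$. By Lemma~\ref{lem:shift}, these measures give a path in $\cM_{\rm erg}(\Lex)$ from $\delta_Q$ to $\delta_P$. Along this path $\chi$ takes a positive value, a negative value, and hence the value $0$.
\end{proof}

%----------------------------------------------------------------------
\section{Approximation of exposed measures from the core}\label{s.boundary}
%----------------------------------------------------------------------

\begin{proposition}\label{pro:zero}
If $\mu\in\cM(\Lex)$ belongs to the closure of $\cM(\Lco)$, then $\chi(\mu)=0$.
\end{proposition}

\begin{proof}
On $\Lco$, let $u(\xi,x)\eqdef\log(x(1-x))$ and
\[
\psi(\xi,x)\eqdef(u\circ F-u)(\xi,x)=\log\frac{f_{\xi_0}(x)\,(1-f_{\xi_0}(x))}{x\,(1-x)}.
\]
Each $f_i$ permutes $\{0,1\}$, so the quotient tends to $|f_{\xi_0}'(e)|\ne0$ as $x\to e\in\{0,1\}$. Thus $\psi$ extends continuously to $\Sigma_2\times[0,1]$, with $\psi=\varphi$ on $\Lex$.

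Let $\nu\in\cM(\Lco)$. The functions $u_N\eqdef\max\{u,-N\}$ are bounded, so $\int(u_N\circ F-u_N)\,d\nu=0$. These integrands are dominated by $|\psi|$ and converge to $\psi$ on $\Lco$. Hence $\int\psi\,d\nu=0$. By continuity the same holds for $\mu$, and therefore $\chi(\mu)=\int\psi\,d\mu=0$.
\end{proof}

The converse is deduced from Proposition~\ref{pro:zero} itself.

\begin{proposition}\label{pro:closing}
Let $\nu\in\cM(\Lex)$ be a periodic measure with $\chi(\nu)<0$. Then
\begin{equation}\label{eq:segment}
(1-s)\,\nu+s\,\delta_Q,\quad\text{where}\quad s\eqdef\frac{|\chi(\nu)|}{|\chi(\nu)|+\log\beta},
\end{equation}
is a limit of periodic measures in $\Lco$.
\end{proposition}

\begin{proof}
Since $\nu\ne\delta_Q$, its orbit contains a point $(w^\bZ,1)$ with $f_{[w]}(1)=1$. The map $f_{[w]}$ is increasing and $f_{[w]}'(1)<1$, so we can fix $a\in(0,1)$ with $f_{[w]}^m(a)\to1$. Then $f_{[w^m1]}(a)\to0$. For large $m$, let $k=k(m)$ be the smallest integer such that $g\eqdef f_{[w^m10^k]}$ satisfies $g(a)\ge a$. Then $k(m)\to\infty$ and $g(a)<f_0(a)$. Since $g$ is decreasing, it has a fixed point
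\[
p_m\in[a,g(a)]\subset[a,f_0(a)].
\]
Let $\nu_m$ be the periodic measure of $Y_m\eqdef((w^m10^k)^\bZ,p_m)\in\Lco$.

Apart from one point, a period of $Y_m$ consists of two segments. The first has length $m|w|$ and starts in $[w^m]\times[a,1]$. By Remark~\ref{rem:follow}, its empirical measure tends to $\nu$. The second consists of the points $F^{-j}(Y_m)$, $1\le j\le k$. They run through the block $0^k$ and have fiber coordinates $f_0^{-j}(p_m)\le f_0^{1-j}(a)$. This bound is independent of $m$ and tends to $0$ as $j\to\infty$. So the empirical measure of the second segment tends to $\delta_Q$.

Consequently, every accumulation point of $(\nu_m)_m$ is a convex combination of $\nu$ and $\delta_Q$. By Proposition~\ref{pro:zero} its exponent is zero, and \eqref{eq:segment} is the only combination with this property.
\end{proof}

\begin{proof}[Proof of items (2) and (3) of Theorem~\ref{the:main}]
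Item (2) is Proposition~\ref{pro:zero}. For item (3), let $\mu\in\cM(\Lex)$ with $\chi(\mu)=0$. The measures $(1-\frac1j)\mu+\frac1j\delta_P$ have negative exponent and tend to $\mu$. So item (1) provides periodic measures $\nu_j\to\mu$ in $\Lex$ with $\chi(\nu_j)<0$. As $\chi(\nu_j)\to0$, the corresponding measures \eqref{eq:segment} also tend to $\mu$. Each of them is a limit of periodic measures in $\Lco$, and hence so is $\mu$.
\end{proof}

%----------------------------------------------------------------------
\section{Arcs of core measures}\label{s.core}
%----------------------------------------------------------------------

The next proposition and lemma hold for arbitrary $C^1$ diffeomorphisms $f_0,f_1$ of $[0,1]$.

\begin{proposition}\label{pro:arc}
If $\{f_0,f_1\}$ is minimal on $(0,1)$, then any two distinct measures in $\cM_{{\rm erg},<0}(\Lco)$ are joined by an arc in this set.
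\end{proposition}

\begin{lemma}\label{lem:words}
Given $\mu\in\cM_{{\rm erg},<0}(\Lco)$, there are a compact interval $J\subset(0,1)$, a point $x\in\interior J$, and words $u_k$ with $|u_k|\to\infty$ such that
\begin{enumerate}
\item[(a)] $f_{[u_k]}|_J$ converges in the $C^1$ topology to the constant map $x$,
\item[(b)] $E_{|u_k|}(Y)\to\mu$ uniformly in $Y\in[u_k]\times J$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the theorems of Birkhoff and Poincar\'e, there are $X=(\xi,x)\in\Lco$ and $n_k\to\infty$ with $E_n(X)\to\mu$ and $F^{n_k}(X)\to X$. Since $\frac1n\log|(f_\xi^n)'(x)|\to\chi(\mu)<0$, there are $\varepsilon>0$ and $C\ge1$ with $|(f_\xi^n)'(x)|\le Ce^{-2\varepsilon n}$ for all $n\ge0$. Choose $\delta>0$ such that $|f_i'(y)|\le e^\varepsilon|f_i'(z)|$ whenever $|y-z|\le\delta$, $i=0,1$. Take a compact interval $J\subset(0,1)$ centered at $x$ with $0<|J|\le\delta/C$. Then
\[
\max_J|(f_\xi^n)'|\le Ce^{-\varepsilon n}\quad\text{for all }n\ge0.
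\]
Indeed, if this holds for all $j<n$, then $|f_\xi^j(J)|\le\delta$ for those $j$, and the chain rule gives it for $n$. Put $u_k\eqdef\xi_0\ldots\xi_{n_k-1}$. Now (a) follows from $f_{[u_k]}(x)\to x$, and (b) from Remark~\ref{rem:follow}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:arc}]
Let $\mu,\tilde\mu\in\cM_{{\rm erg},<0}(\Lco)$, and take $(J,x,u_k)$ and $(\tilde J,\tilde x,\tilde u_k)$ from Lemma~\ref{lem:words}. By minimality, there are words $a,b$ with $f_{[a]}(x)\in\interior\tilde J$ and $f_{[b]}(\tilde x)\in\interior J$. By (a), we can fix $k_0$ with $f_{[u_{k_0}a]}(J)\subset\tilde J$. Let
\[
v_k\eqdef u_{k_0}\,a\,\tilde u_k\,b.
\]
Then $f_{[v_k]}|_J$ converges in the $C^1$ topology to the constant $f_{[b]}(\tilde x)\in\interior J$. Since $u_{k_0}a$ and $b$ have fixed lengths, $E_{|v_k|}(Y)\to\tilde\mu$ uniformly in $Y\in[v_k]\times J$. Discard finitely many words and list the others as
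\[
(w_n)_{n\in\bZ}=(\ldots,v_{K+1},v_K,u_K,u_{K+1},\ldots),
\]
where $K$ is so large that $f_{[w_n]}(J)\subset J$ and $\max_J|f_{[w_n]}'|\le1/2$ for all $n$.

Fix $n\in\bZ$. For $\omega\in\Sigma_2$, put $W_i\eqdef w_{n+\omega_i}$ and $r(\omega)\eqdef|W_0|$. The nested intervals $f_{[W_{-m}\ldots W_{-1}]}(J)$ shrink to a point $y(\omega)\in J$. The point
\[
Y(\omega)\eqdef\big((\ldots W_{-1}.W_0W_1\ldots),\,y(\omega)\big)\in[W_0]\times J
\]
depends continuously on $\omega$ and satisfies $F^{r(\omega)}(Y(\omega))=Y(\sigma\omega)$. With $B_t$ the $(1-t,t)$-Bernoulli measure, define
\begin{equation}\label{eq:path}
\mu_{n+t}\eqdef\frac{1}{\int r\,dB_t}\int r(\omega)\,E_{r(\omega)}(Y(\omega))\,dB_t(\omega),\quad t\in[0,1].
\end{equation}
This probability measure gives full measure to $\Lco$. It is $F$-invariant because $B_t$ is $\sigma$-invariant. It is ergodic: if $A$ is an $F$-invariant Borel set, then $Y^{-1}(A)$ is $\sigma$-invariant, so it has $B_t$-measure $0$ or $1$, and \eqref{eq:path} gives the same value for $\mu_{n+t}(A)$. Finally,
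\[
\chi(\mu_{n+t})=\frac1{\int r\,dB_t}\int\log|f_{[W_0]}'(y(\omega))|\,dB_t(\omega)<0.
\]

The measure \eqref{eq:path} is continuous in $t$, since $B_t$ is. For $t=0$ and $t=1$ it is the periodic measure determined by $w_n$ and by $w_{n+1}$, respectively, together with the fixed point of that word in $J$. So the pieces fit together into a continuous map $\bR\to\cM_{{\rm erg},<0}(\Lco)$, $\tau\mapsto\mu_\tau$. Moreover, $\mu_{n+t}$ is an average of measures $E_{|w|}(Y)$ with $w\in\{w_n,w_{n+1}\}$ and $Y\in[w]\times J$. By the uniform convergence of these measures, $\mu_\tau\to\mu$ as $\tau\to+\infty$ and $\mu_\tau\to\tilde\mu$ as $\tau\to-\infty$.

Thus $\cM_{{\rm erg},<0}(\Lco)$ is path connected. Being a Hausdorff space, it is arcwise connected \cite[Section 31]{Wil:70}.
\end{proof}

\begin{proof}[Proof of items (5) and (6) of Theorem~\ref{the:main}]
Item (5) is contained in Proposition~\ref{pro:minimal}. For negative exponents, item (6) follows from Propositions~\ref{pro:minimal} and~\ref{pro:arc}. The homeomorphism $(\xi,x)\mapsto((\xi_{-n-1})_{n\in\bZ},x)$ conjugates $F^{-1}$ to the skew product \eqref{eq:defF} with fiber maps $f_0^{-1},f_1^{-1}$. It preserves $\Lco$ and reverses the sign of exponents. So the same two propositions give item (6) for positive exponents.
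\end{proof}

%----------------------------------------------------------------------
\appendix
\section{Minimality. Proof of Proposition~\ref{pro:minimal}}\label{a.ifs}
%----------------------------------------------------------------------

Assume (H1), (H2'), (H3), and (H4'), and write $f\eqdef f_0$. For $n\ge1$, the decreasing map $g_n\eqdef f_1\circ f^n$ has a unique fixed point $p_n\in(0,1)$. It gives the periodic point $((0^n1)^\bZ,p_n)\in\Lco$.

\subsection{Expansion and backward orbits}

Let $D(y)\eqdef f(y)-y$, which is positive on $(0,1)$. By (H3), $f$ is concave, so $f(f(y))-f(y)\le f'(y)(f(y)-y)$. By the chain rule,
\begin{equation}\label{eq:concave}
(f^n)'(y)\ge\frac{D(f^n(y))}{D(y)}\quad\text{for all }y\in(0,1),\ n\ge0.
\end{equation}
As $z\to1$, the ratio $D(z)/D(1-z)$ tends to $(1-\lambda)/(\beta-1)$, which exceeds $1$ by (H4'). So there are $\kappa>1$ and $\delta\in(0,1)$ such that this ratio is at least $\kappa$ on $(1-\delta,1)$. Hence
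\begin{equation}\label{eq:expand}
|g_n'(y)|\ge\kappa\,\frac{D(g_n(y))}{D(y)}\quad\text{whenever }y\in(0,1)\text{ and }g_n(y)<\delta.
\end{equation}

\begin{lemma}\label{lem:backward}
For large $n$ we have $|g_n'(p_n)|>1$. The IFS $\{f^{-1},f_1^{-1}\}$ is minimal on $(0,1)$.
\end{lemma}

\begin{proof}
For large $n$ we have $g_n(\delta)<\delta$, so $p_n<\delta$, and \eqref{eq:expand} gives $|g_n'(p_n)|\ge\kappa$.

Let $\cO$ be the orbit of $x\in(0,1)$ under $\{f^{-1},f_1^{-1}\}$. Call a nondegenerate compact interval $V\subset(0,1)$ a \emph{gap} if it misses $\cO$, and set $\ell(V)\eqdef\int_V dy/D(y)$. The maps $f$ and $f_1$ send gaps to gaps. If $V$ is a gap and $n$ is large, then $g_n(V)$ is a gap in $(0,\min\{x,\delta\})$, and $\ell(g_n(V))\ge\kappa\,\ell(V)$ by \eqref{eq:expand}. So if there is one gap, then there are gaps in $(0,x)$ with arbitrarily large $\ell$.

But a gap $V\subset(0,x)$ contains none of the points $f^{-k}(x)$, so some $f^k$, $k\ge0$, maps it into $[f^{-1}(x),x]$. By \eqref{eq:concave}, we get $\ell(V)\le\ell([f^{-1}(x),x])<\infty$. Thus there are no gaps and $\cO$ is dense.
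\end{proof}

\subsection{Contraction and forward orbits}

The inequality in (H3) says that $f^2(c)<1/2$. Therefore $d\eqdef f^{-2}(1/2)>c$, and
\begin{equation}\label{eq:contract}
f'<1\quad\text{on }[d,1].
\end{equation}

\begin{lemma}\label{lem:forward}
We have $|g_1'(p_1)|<1$. The IFS $\{f,f_1\}$ is minimal on $(0,1)$.
\end{lemma}

\begin{proof}
From $1-p_1=f(p_1)>p_1$ we get $f(p_1)>1/2$. So $p_1>d$, and \eqref{eq:contract} gives the first claim.

Let $\cO$ be the closure of the orbit of $x\in(0,1)$ under $\{f,f_1\}$. This set is symmetric about $1/2$ and satisfies $f(\cO)\subset\cO$. It contains a point of $(0,1/2]$. The last $f$-iterate of this point which is at most $1/2$ is a point $z\in\cO\cap(f(d),1/2]$.

Suppose that $[d,1-d]\setminus\cO$ is nonempty, and let $V$ be a longest component. By symmetry, we may assume that $V$ lies to the right of $z$, so that $V\subset(f(d),1-d]$. Then $f^{-1}(V)$ is an interval in $[d,1-d]\setminus\cO$, and by \eqref{eq:contract} it is longer than $V$. This is a contradiction.

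Hence $\cO$ contains $[d,f(d)]$. It then contains the union $[d,1)$ of the forward $f$-iterates of this interval and, by symmetry, also $(0,1-d]$. These two intervals cover $(0,1)$.
\end{proof}

Lemmas~\ref{lem:backward} and~\ref{lem:forward} prove Proposition~\ref{pro:minimal}, and the proof of Theorem~\ref{the:main} is complete.

\end{document}
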